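\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\md}{{\mathbf 1_d}}
\newcommand{\td}{{\mathbf t_d}}
\newcommand{\uz}{{\underline z}}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[A short proof of the Elias--Rossi correspondence]
{A short proof of the Elias--Rossi correspondence for Gorenstein $k$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Rossi proved that the inverse systems of the $d$-dimensional
Gorenstein quotients of a power series ring are exactly the non-zero
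$G_d$-admissible submodules of the divided power ring. We give a short
elementary proof, valid over any field. In one direction all the
generators are read off from a single sequence of liftings. In the other
we use induction on $d$, since a face of an admissible family is again
admissible. The graded version follows. We also reduce the second
admissibility condition to one equality, and give examples.
\end{abstract}

\maketitle

\section{Introduction}

Gorenstein rings occur throughout commutative algebra and algebraic
geometry, see \cite{Bas63}, but they are not easy to write down. In
codimension two they are complete intersections, and in codimension three
they are defined by Pfaffians, \cite{BE77}. In dimension zero there is a
description that does not depend on the codimension. Let $R$ be a power
series ring over a field $k$ and let $\Gamma$ be the divided power ring, on
which $R$ acts by contraction. Macaulay showed that $R/I$ is Artinian and
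Gorenstein exactly when the inverse system $I^\perp\subseteq\Gamma$ is
generated by one non-zero polynomial, \cite{Mac16}; see \cite{IK99} for
many applications.

\smallskip
Elias and Rossi extended this to any dimension $d$, \cite[Theorem
3.8]{ER17}. The single polynomial is replaced by a family $\{H_L\}$,
indexed by $L\in\N_+^d$ and subject to two conditions, and the module it
generates is called $G_d$-admissible (Definition \ref{admissible}). They
later used the theorem to construct Gorenstein rings of dimension one,
\cite{ER21}.

Their proof builds the $H_L$ one at a time by a double induction. Each new
polynomial has to lift up to $d$ earlier ones simultaneously, and this
requires the exactness of a modified Koszul complex. For the converse they
recover the ideal $\ann_R(H_L)$ from $I=\bigcap_L\ann_R(H_L)$ by successive
approximation and a passage to the limit. They then obtain a regular
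sequence on $R/I$ from the Artinian quotients $R/\ann_R(H_L)$.

Masuti and Tozzo adapted this method to level algebras, \cite{MT18}.
Schulze and Tozzo treated Cohen--Macaulay algebras, \cite{ST19}. They
regard the family as an element of an inverse limit, and they produce it by
identifying the socles of the Artinian quotients and applying the
Mittag-Leffler condition. Their converse also passes through all the
Artinian quotients, and relies on the corresponding steps of \cite{MT18}.

\smallskip
The purpose of this note is to give a simpler proof of the theorem of Elias
and Rossi (Theorem \ref{main}). It rests on two observations.

The first is that no simultaneous lifting is needed. We choose the
polynomials $H_{(t,\dots,t)}$ one after the other, each subject to a single
equation, and we \emph{define} all the others as their contractions. The
compatibilities then hold automatically (Proposition \ref{lifting}).

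The second is that, for the converse, one should work with the whole
admissible module $M$ and with one element $z_1$ at a time. The first
admissibility condition shows that $z_1$ acts surjectively on $M$, so that
it is a non-zero divisor modulo $\ann_R(M)$. The second shows that its
kernel is generated by the face $l_1=1$ of the family. This face is
$G_{d-1}$-admissible, so induction on $d$ leads down to Macaulay's theorem.
Thus the proof uses no complex, no limit and no comparison of socles.

\smallskip
Several ingredients are not new. That the diagonal polynomials determine
the family, and that the second condition describes a kernel, are both
pointed out after the main theorem in \cite[Remarks 3.12 and 3.13]{ER17};
here they are the starting points of the proof. Our diagonal sequence is an
element of the inverse limit of \cite{ST19}. Once the family is
constructed, we check that its members are generators and that the second
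condition holds in the same way as \cite{ER17}. The duality between
non-zero divisors and surjective multiplications is classical, see
\cite{Mat58} and the coregular sequences of \cite{Ooi76}. We assume no
result of \cite{ER17}, \cite{MT18} or \cite{ST19}.

Section 2 recalls the classical duality, with its proof. Section 3 contains
the theorem and its graded form (Theorem \ref{graded}). Section 4, which is
not needed for these, gives a test for admissibility (Proposition
\ref{test}) and two examples.

\section{Inverse systems}

Let $k$ be any field and let $R=k[\![x_1,\dots,x_n]\!]$, with maximal ideal
$\m$. The divided power ring $\Gamma=k_{DP}[X_1,\dots,X_n]$ has as a
$k$-basis the monomials $X^{[N]}$, $N\in\N^n$. We only use its structure of
$R$-module, given by \emph{contraction}:
$$
\Big(\sum_K a_Kx^K\Big)\circ X^{[N]}=\sum_{K\le N}a_KX^{[N-K]},
$$
where multi-indices are ordered componentwise. We write $\langle F\rangle=
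R\circ F$. For an ideal $I\subseteq R$ and a submodule $M\subseteq\Gamma$
we set
$$
I^\perp=\{F\in\Gamma\mid I\circ F=0\},\qquad
\ann_R(M)=\{f\in R\mid f\circ M=0\}.
$$
The module $I^\perp$ is the \emph{inverse system} of $I$. For instance
$(\m^t)^\perp$ is the space $\Gamma_{<t}$ of polynomials of degree less
than $t$.

\medskip
We need three textbook facts about a Noetherian local ring $A$, see
\cite[2.1.2, 3.1.19, 3.1.20 and 3.2.10]{BH98}.
\begin{enumerate}
\item[(G1)] If $A$ is Gorenstein, then every system of parameters of $A$ is
a regular sequence.
\item[(G2)] If $z$ is a non-zero divisor in the maximal ideal, then $A$ is
Gorenstein of dimension $d$ if and only if $A/zA$ is Gorenstein of
dimension $d-1$.
\item[(G3)] If $A$ is Artinian, then it is Gorenstein if and only if its
socle has length one.
\end{enumerate}

The next proposition goes back to Macaulay and Matlis, \cite{Mac16},
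\cite{Mat58}, and is also the background of \cite{ER17}. We include the
proof to show that it is elementary even for submodules that are not
finitely generated.

\begin{proposition}
\label{duality}
\leavevmode
\begin{enumerate}
\item[(a)] The maps $I\mapsto I^\perp$ and $M\mapsto\ann_R(M)$ are mutually
inverse bijections between the ideals of $R$ and the submodules of
$\Gamma$.
\item[(b)] An element $z\in R$ is a non-zero divisor on $R/I$ if and only
if $z\circ I^\perp=I^\perp$.
\item[(c)] $R/I$ is an Artinian Gorenstein local ring if and only if
$I^\perp$ is non-zero and cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(f,F)$ be the constant term of $f\circ F$. This pairing identifies
$R$ with the full dual space of $\Gamma$, and $\Gamma_{<t}$ with the dual
space of $R/\m^t$. Since $(g,f\circ F)=(fg,F)=(f,g\circ F)$, the orthogonal
spaces of $I$ and $M$ are $I^\perp$ and $\ann_R(M)$. If $F\notin M$, some
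linear form on $\Gamma$ vanishes on $M$ but not on $F$; hence
$\ann_R(M)^\perp=M$. If $f\notin I$, then $f\notin I+\m^t$ for some $t$ by
Krull's intersection theorem, so some linear form on $R/\m^t$ vanishes on
$I$ but not on $f$; hence $\ann_R(I^\perp)=I$.

(b) By (a), for any ideal $J$ the annihilator of $J\circ I^\perp$ is $I:J$,
and so $J\circ I^\perp=(I:J)^\perp$. Take $J=(z)$.

(c) We may assume that $R/I$ is Artinian, because a cyclic submodule of
$\Gamma$ is killed by a power of $\m$. Then $I^\perp$ and $\m\circ
I^\perp=(I:\m)^\perp$ are the dual spaces of $R/I$ and $R/(I:\m)$. So the
minimal number of generators $\dim_k I^\perp/\m\circ I^\perp$ equals the
dimension of the socle $(I:\m)/I$, and (G3) applies.
\end{proof}

\section{Structure of the inverse system in positive dimension}

Let $\uz=z_1,\dots,z_d$ be a sequence in $\m$. Following \cite{ER17}, we
call it \emph{linear} if it is part of a minimal system of generators of
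$\m$. We denote by $\gamma_1,\dots,\gamma_d$ the coordinate vectors of
$\N^d$, and we put $\td=(t,\dots,t)$. For $N\in\N^d$ the symbol $z^N$
stands for the product $z_1^{n_1}\cdots z_d^{n_d}$. For
$L=(l_1,\dots,l_d)\in\N_+^d$, where $\N_+=\{1,2,\dots\}$, we set
$$
Q_L=(z_1^{l_1},\dots,z_d^{l_d})\subseteq R,\qquad
L(i)=L-(l_i-1)\gamma_i .
$$
Thus $L(i)$ is $L$ with its $i$-th entry replaced by $1$. Given an ideal
$I$, we write
$$
W_L=(I+Q_L)^\perp=\{F\in I^\perp\mid z_i^{l_i}\circ F=0
\text{ for } i=1,\dots,d\}.
$$
Every polynomial is killed by a power of $\m$, so $I^\perp=\bigcup_LW_L$.

\begin{proposition}
\label{lifting}
Let $R/I$ be Gorenstein of dimension $d\ge1$, and let $\uz$ be a system of
parameters for $R/I$. Then there are polynomials $H_L$, $L\in\N_+^d$, such
that $W_L=\langle H_L\rangle$ and $z_i\circ H_{L+\gamma_i}=H_L$ for all $L$
and $i$.
\end{proposition}

\begin{proof}
By (G1) and (G2) the ring $R/(I+Q_L)$ is Artinian and Gorenstein, so $W_L$
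is non-zero and cyclic. Moreover
\begin{equation}
\label{onto}
z_i\circ W_{L+\gamma_i}=W_L .
\end{equation}
The inclusion $\subseteq$ is clear. For the other, note that by (G1) $z_i$
is a non-zero divisor modulo $J=I+(z_j^{l_j}\mid j\ne i)$. By Proposition
\ref{duality}(b), any $F\in W_L\subseteq J^\perp$ equals $z_i\circ G$ for
some $G\in J^\perp$. Then $z_i^{l_i+1}\circ G=z_i^{l_i}\circ F=0$, so $G\in
W_{L+\gamma_i}$.

Choose a generator $F_1$ of $W_\md$. Using \eqref{onto} once for each $i$,
choose successively $F_t\in W_\td$ for $t\ge2$ with $(z_1\cdots z_d)\circ
F_t=F_{t-1}$. Define
$$
H_L=z^{\td-L}\circ F_t\in W_L\qquad\text{for any } t\ge l_1,\dots,l_d .
$$
This does not depend on $t$, and therefore $z_i\circ H_{L+\gamma_i}=H_L$.
Contraction by $z^{L-\md}$ maps $W_L$ to $W_\md$ and sends $H_L$ to
$F_1\notin\m\circ W_\md$. Hence $H_L\notin\m\circ W_L$, and so $H_L$
generates the cyclic module $W_L$.
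\end{proof}

We now recall the definition of Elias and Rossi, \cite[Definition
3.6]{ER17}, and prove their theorem.

\begin{definition}
\label{admissible}
A family $\{H_L\}_{L\in\N_+^d}$ in $\Gamma$ is \emph{admissible} with
respect to $\uz$ if, for all $L\in\N_+^d$ and $i=1,\dots,d$,
\begin{enumerate}
\item[(1)] $z_i\circ H_L=H_{L-\gamma_i}$ if $l_i\ge2$, and $z_i\circ H_L=0$
if $l_i=1$;
\item[(2)] $\ann_R(H_L)\circ H_{L+\gamma_i}=\langle H_{L(i)}\rangle$.
\end{enumerate}
A submodule of $\Gamma$ is \emph{$G_d$-admissible} if it is generated by a
family that is admissible with respect to some linear sequence
$z_1,\dots,z_d$.
\end{definition}

We allow $d=0$ in this definition. The family is then a single polynomial,
and there is no condition on it.

\begin{theorem}[Elias--Rossi]
\label{main}
Let $1\le d\le n$. The maps $R/I\mapsto I^\perp$ and $M\mapsto R/\ann_R(M)$
are mutually inverse bijections between
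\begin{enumerate}
\item[(i)] the Gorenstein quotients of $R$ of dimension $d$, and
\item[(ii)] the non-zero $G_d$-admissible submodules of $\Gamma$.
\end{enumerate}
More precisely, a ring $R/I$ as in {\rm(i)} has a regular linear sequence
$z_1,\dots,z_d$, and for every such sequence $I^\perp$ is generated by an
admissible family with
$$
\langle H_L\rangle=\big(I+(z_1^{l_1},\dots,z_d^{l_d})\big)^\perp .
$$
If $M\neq0$ is generated by an admissible family $\{H_L\}_{L\in\N_+^d}$,
then the ideal $I=\ann_R(M)=\bigcap_L\ann_R(H_L)$ defines a Gorenstein ring
of dimension $d$.
\end{theorem}

\begin{proof}
By Proposition \ref{duality}(a), it is enough to show that each map takes
its values in the other set.

Let $R/I$ be as in (i). For $i=0,\dots,d-1$ choose $z_{i+1}\in\m$ outside
$\m^2+(z_1,\dots,z_i)$ and outside the minimal primes of
$I+(z_1,\dots,z_i)$. Prime avoidance allows this over any field, since
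these ideals are properly contained in $\m$ and at most one of them is not
prime. We get a linear system of parameters, which is a regular sequence by
(G1).

For any system of parameters $\uz$, take the $H_L$ of Proposition
\ref{lifting}. They generate $\bigcup_LW_L=I^\perp$. They satisfy (1),
because $z_i$ kills $W_L$ when $l_i=1$. Finally $\ann_R(H_L)=I+Q_L$, and
$H_{L+\gamma_i}$ is killed by $I$ and by $z_j^{l_j}$ for $j\ne i$. This
gives (2):
\begin{equation}
\label{second}
\ann_R(H_L)\circ H_{L+\gamma_i}
=\langle z_i^{l_i}\circ H_{L+\gamma_i}\rangle=\langle H_{L(i)}\rangle .
\end{equation}

The converse is contained in the following statement.

\medskip
\noindent
{\bf Claim.} \emph{Let $d\ge0$, let $M\ne0$ be generated by a family
admissible with respect to $z_1,\dots,z_d\in\m$, and let $I=\ann_R(M)$.
Then $R/I$ is Gorenstein of dimension $d$, the sequence $\uz$ is regular on
$R/I$, and $(I+(\uz))^\perp=\langle H_\md\rangle$.}

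\medskip
We have $M=I^\perp$ and $I\subseteq\m$. We use induction on $d$; the case
$d=0$ is Proposition \ref{duality}(c). Let $d\ge1$. By (1) we have
$z_1\circ M=M$, so $z_1$ is a non-zero divisor on $R/I$ by Proposition
\ref{duality}(b). Consider
$$
M'=(I+(z_1))^\perp=\{F\in M\mid z_1\circ F=0\},
$$
which is non-zero because $I+(z_1)\subseteq\m$. By (1), $M'$ contains the
$H_L$ with $l_1=1$. We show that they generate it. Let $F\in M'$. By (1)
the modules $\langle H_L\rangle$ increase with $L$, so $F=a\circ
H_{L+\gamma_1}$ for some $L\in\N_+^d$ and $a\in R$. Then $a\circ
H_L=z_1\circ F=0$, and (2) gives
$$
F\in\ann_R(H_L)\circ H_{L+\gamma_1}=\langle H_{L(1)}\rangle .
$$
Thus $M'$ is generated by the face $\{H_{(1,l_2,\dots,l_d)}\}$. This family
is admissible with respect to $z_2,\dots,z_d$, since conditions (1) and (2)
for $i\ge2$ do not change the first index. By induction the Claim holds for
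$M'$, whose annihilator is $I+(z_1)$. By (G2) it holds for $M$.
\end{proof}

\begin{remark}
The standing assumptions of \cite[Section 3]{ER17}, that $k$ is infinite
and that $I\subseteq\m^2$, have not been used. Neither direction needs
$\uz$ to be linear.

Notice also that the equality $\langle H_L\rangle=W_L$ holds for
\emph{every} admissible family generating $I^\perp\ne0$. Indeed, by the
Claim $\uz$ is a system of parameters of the Gorenstein ring $R/I$, and
$H_\md$ generates $W_\md$. By (1) we have $H_L\in W_L$ and
$z^{L-\md}\circ H_L=H_\md$. So the last two sentences of the proof of
Proposition \ref{lifting} apply.
\end{remark}

We turn to the graded form of the correspondence, \cite[Theorem
3.11]{ER17}. Let $P=k[x_1,\dots,x_n]$ with the standard grading. We call a
$G_d$-admissible module \emph{homogeneous} if the $z_i$ can be taken to be
linear forms and the $H_L$ to be homogeneous.

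\begin{theorem}[Elias--Rossi]
\label{graded}
Let $k$ be infinite and $1\le d\le n$. The map $A=P/I\mapsto I^\perp$ is a
bijection between
\begin{enumerate}
\item[(i)] the graded Gorenstein quotients of $P$ of dimension $d$, and
\item[(ii)] the non-zero homogeneous $G_d$-admissible submodules of
$\Gamma$.
\end{enumerate}
The multiplicity and the Castelnuovo--Mumford regularity of $A$ are
$e(A)=\dim_k\langle H_\md\rangle$ and $\reg(A)=\deg H_\md$.
\end{theorem}

\begin{proof}
The pairing between $P$ and $\Gamma$ is perfect in each degree, so
$I\mapsto I^\perp=(IR)^\perp$ is a bijection between homogeneous ideals of
$P$ and graded submodules of $\Gamma$. The graded ring $P/I$ is Gorenstein
of dimension $d$ if and only if its completion $R/IR$ is, see
\cite[3.1.19 and Section 3.6]{BH98}. Hence, by the Claim, every module in
(ii) comes from a ring in (i).

Conversely, since $k$ is infinite, a ring in (i) has a system of parameters
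made of linear forms. The modules $W_L$ are then graded. In the proof of
Proposition \ref{lifting} we may take $F_1$ homogeneous and, at each step,
replace $F_t$ by its component of degree $\deg F_{t-1}+d$. Then all the
$H_L$ are homogeneous.

Finally, by the Claim, $\uz$ is regular on $A$ and $\langle H_\md\rangle$
is the graded dual of $B=A/(\uz)A$. Factoring out a regular sequence of
linear forms changes neither the multiplicity nor the regularity. For the
Artinian ring $B$ these are $\dim_kB=\dim_k\langle H_\md\rangle$ and the
top degree of $B$, which is $\deg H_\md$.
\end{proof}

\section{A test for admissibility and examples}

Condition (2) consists of one equality for each pair $(L,i)$. In the
presence of (1) they can all be replaced by a single equality, which
concerns the Artinian reduction.

\begin{proposition}
\label{test}
Let $\{H_L\}_{L\in\N_+^d}$ satisfy condition {\rm(1)} with respect to
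$\uz$, with $H_\md\ne0$. Let $I$ be an ideal that kills every $H_L$ and
satisfies
$$
I+(\uz)=\ann_R(H_\md).
$$
Then the family is admissible and generates $I^\perp$. In particular $R/I$
is Gorenstein of dimension $d$.
\end{proposition}

\begin{proof}
By (1) we have $H_L\in W_L$. We prove that $W_L=\langle H_L\rangle$ by
induction on $l_1+\dots+l_d$. For $L=\md$ this is the hypothesis. Otherwise
pick $i$ with $l_i\ge2$, and let $F\in W_L$. Then $z_i\circ F$ lies in
$W_{L-\gamma_i}=\langle z_i\circ H_L\rangle$, so $z_i$ kills $F-a\circ H_L$
for some $a\in R$. Therefore
$$
F-a\circ H_L\in W_{L(i)}=\langle H_{L(i)}\rangle\subseteq
\langle H_L\rangle ,
$$
which completes the induction. It follows that the family generates
$I^\perp$ and that $\ann_R(H_L)=I+Q_L$. Now \eqref{second} gives (2), and
the Claim gives the last assertion.
\end{proof}

\begin{remark}
Let $M$ be generated by a family satisfying (1), with $H_\md\neq0$. Then
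(2) is equivalent to
$$
\{F\in M\mid z_1\circ F=\dots=z_d\circ F=0\}=\langle H_\md\rangle .
$$
One implication is part of the Claim, and the other is Proposition
\ref{test} with $I=\ann_R(M)$. For $d=1$ this is \cite[Remark 3.12]{ER17}.
\end{remark}

In the following examples the test yields the whole inverse system in
closed form.

\begin{example}
Let $R=k[\![z_1,\dots,z_d,y]\!]$ and $I=(y^2-g)$, where $g$ is a power
series in $z_1,\dots,z_d$ without constant term. Put
$$
H_L=\sum_{j\ge0}g^j\circ\big(Z^{[L-\md]}\,Y^{[2j+1]}\big).
$$
The sum is finite and condition (1) is clear. Shifting $j$ shows that
$y^2\circ H_L=g\circ H_L$. Moreover $H_\md=Y$, whose annihilator is
$(\uz,y^2)=I+(\uz)$. Hence $\{H_L\}$ is an admissible family generating
$I^\perp$.
\end{example}

\begin{example}
Let $R=k[\![x,y,z]\!]$ and let $I=(yz-x^3,z^2-y^3)$ be the ideal of the
monomial curve $k[\![t^5,t^6,t^9]\!]$. Give the variables and their duals
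the weights $5,6,9$, and let $S_w\in\Gamma$ be the sum of all the monomials
of weight $w$; such sums are studied in \cite{EW21}. A monomial of weight
$v$ contracts $S_w$ to $S_{w-v}$, so $I$ kills every $S_w$. Since
$S_{13}=0$, the polynomials
$$
H_l=S_{13+5l},\qquad l\ge1,
$$
satisfy (1) with respect to $x$. The annihilator of $H_1=Y^{[3]}+Z^{[2]}$
is $(x,yz,z^2-y^3)=I+(x)$. Hence $\{H_l\}$ is admissible and generates
$I^\perp$. Its first five members are those listed in \cite[Example
4.7]{ER17}.
\end{example}

\end{document}
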